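\documentclass[12pt,oneside,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
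\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}

\title[Solitary waves under noise of order one]{Solitary waves in a parametrically forced nonlinear Schr\"odinger equation with noise of order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gnann, Westdorp and van Winden showed that the solitary wave of the parametrically forced nonlinear Schr\"odinger equation survives weak multiplicative noise for an exponentially long time.
We remove the assumption that the noise is weak.
The exponent is governed by the largest power which the noise carries on a set of frequencies of unit measure, and this can be small while the total power is of order one.
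The wave that persists has a renormalized profile and is accompanied by radiation of explicit mass.
For a class of kernels which includes the short-correlation limit, we find the optimal constant in the exponent.
We also identify the critical noise strength for all values of the parameters.
Above it solutions decay exponentially with high probability.
Just below it the wave is long-lived, even if it is unstable without noise.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The parametrically forced nonlinear Schr\"odinger equation}
A light pulse in a lossy fiber with phase-sensitive amplifiers is described by the parametrically forced nonlinear Schr\"odinger (PFNLS) equation
\begin{equation}\label{eq:det}
 \partial_t u=i\Delta u-i\nu u-\gamma u+\mu\bar u+i\kappa|u|^2u,\qquad (x,t)\in\R\times\R^+.
\end{equation}
We fix the detuning $\nu>0$, the Kerr coefficient $\kappa>0$, the loss $\gamma>0$ and the gain $\mu>\gamma$. The factor $\epsilon$ which multiplies loss and gain in \cite{GWW} is absorbed into $\gamma$ and $\mu$.

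We will need to vary the loss. If $\gamma$ is replaced by $\Gamma\in(0,\mu)$, then \eqref{eq:det} has the stationary solution
\begin{equation}\label{eq:soliton}
 u^*_\Gamma(x)=e^{i\theta}\sqrt{2\omega/\kappa}\,\sech(\sqrt\omega\,x),\qquad
 \omega=\nu+\sqrt{\mu^2-\Gamma^2},\qquad \theta=\tfrac12\arccos(\Gamma/\mu).
\end{equation}
Kapitula and Sandstede \cite{KS} proved that this wave is exponentially stable up to translations when loss and gain are weak. Stronger forcing can destabilize it, and always does so when $\mu^2>\nu^2+\Gamma^2$; see Barashenkov, Bogdan and Korobov \cite{BBK} and the recent study \cite{CN}.

\subsection{A stochastic equation}
Following Gnann, Westdorp and van Winden \cite{GWW}, we model phase noise in the fiber by
\begin{equation}\label{eq:strat}
 \mathrm du=(i\Delta u-i\nu u-\gamma u+\mu\bar u+i\kappa|u|^2u)\dd t-iu\circ(\phi*\mathrm dW).
\end{equation}
Here $\mathrm dW$ is a real space-time white noise, the product is that of Stratonovich, and $0\ne\phi\in L^2(\R;\R)$. The amplitude of the noise is included in $\phi$. We associate three numbers with $\phi$:
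\begin{equation}\label{eq:rho}
 \beta^2\coloneqq\int_\R|\hat\phi|^2\dd\xi,\qquad
 \rho^2\coloneqq\sup_{|B|\le1}\int_B|\hat\phi|^2\dd\xi,\qquad
 \Gamma\coloneqq\gamma+\tfrac12\beta^2.
\end{equation}
The Fourier transform is unitary, and the supremum runs over sets of Lebesgue measure at most one. The \emph{strength} $\beta=\|\phi\|_{L^2}$ gives the pointwise variance of the noise, whereas $\rho$ measures its \emph{spectral concentration}.

We always have $\rho\le\min\{\beta,\|\hat\phi\|_{L^\infty}\}$, and $\rho$ can be far smaller than $\beta$. The main example is noise of strength $\sigma$ and correlation length $\ell\in(0,1]$:
\begin{equation}\label{eq:scaling}
 \phi(x)=\sigma\ell^{-1/2}\varphi(x/\ell),\qquad \varphi\in L^1\cap L^2,\quad \|\varphi\|_{L^2}=1,\quad \textstyle\int\varphi\ne0.
\end{equation}
In this case $\beta=\sigma$, while $\rho^2$ is comparable to $\sigma^2\ell$.

\subsection{Orbital stability}
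The stability theorem of \cite[Corollary 3.8]{GWW} concerns a fixed kernel multiplied by a small amplitude. If $u^*_\gamma$ is linearly stable and $u(0)$ is close to it, then
\begin{equation}\label{eq:old}
 \PP\Bigl[\sup_{t\le T}\inf_a\|u(t)-u^*_\gamma(\cdot+a)\|_{L^2}\ge\eps\Bigr]\le C(1+T)e^{-c\eps^2/\beta^2},\qquad \beta\lesssim\eps\ll1.
\end{equation}
Bounds of the same form are known for reaction-diffusion waves \cite{HH} and for general patterns \cite{Mac,vW}. Gautier \cite{Gau} studied the exit from a neighborhood of zero for damped stochastic NLS equations. In all these works the small parameter is the amplitude of the noise.

Our first result needs no smallness of $\beta$. Suppose that the wave $u^*_\Gamma$ with the \emph{renormalized} loss $\Gamma$ from \eqref{eq:rho} is linearly stable, and that $u(0)$ is close to it. Then, uniformly in the kernel,
\begin{equation}\label{eq:new}
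 \PP\Bigl[\sup_{t\le T}\inf_a\|u(t)-u^*_\Gamma(\cdot+a)\|_{H^{-1}}>\eps\Bigr]\le C(1+T)e^{-c\eps^2/\rho^2},\qquad 0<\eps\le1
\end{equation}
(Theorem~\ref{thm:stab}). On the same timescale, the squared $L^2$-distance to the wave equals
\begin{equation}\label{eq:r}
 r(t)^2\coloneqq\frac{\beta^2}{2\gamma}\,\|u^*_\Gamma\|_{L^2}^2\,(1-e^{-2\gamma t})
\end{equation}
up to an error $\eps(\eps+\beta)$. So the wave sheds high-frequency radiation of explicit mass, and for $\beta$ of order one the norm in \eqref{eq:new} cannot be replaced by that of $L^2$.

For small $\beta$ the radiation is negligible, and we recover \eqref{eq:old} with $\rho$ in place of $\beta$ in the exponent (Corollary~\ref{cor:weak}). For the kernels \eqref{eq:scaling} this enlarges the exponent by a factor of order $\ell^{-1}$.

\subsection{Lifetime and extinction}
We show that \eqref{eq:new} is sharp in two ways. First, for a class of kernels containing \eqref{eq:scaling}, the exit time $\tau_\eps$ from the neighborhood in \eqref{eq:new} satisfies
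\[
 \log\tau_\eps=(1+o(1))\frac{\eps^2}{2\Lambda}\qquad\text{in probability, for }\rho\ll\eps\ll1.
\]
The number $\Lambda$ is comparable to $\rho^2$ and is given by a formula involving only the linearization around $u^*_\Gamma$ (Theorem~\ref{thm:life}).

Second, the range of noise strengths cannot be extended. The renormalized wave exists for $\beta<\beta_c$, where
\[
 \beta_c\coloneqq\sqrt{2(\mu-\gamma)}.
\]
If $\beta>\beta_c$ and $\rho$ is small, then the mass of the solution, radiation included, decays exponentially with high probability (Theorem~\ref{thm:ext}). On the other hand, $u^*_\Gamma$ is linearly stable whenever $0<\mu^2-\Gamma^2\le(\nu/27)^2$ (Proposition~\ref{prop:criterion}). For weak loss and gain, \eqref{eq:new} therefore holds for every $\beta<\beta_c$. For arbitrary parameters it holds for $\beta$ in an interval ending at $\beta_c$. This includes the case $\mu^2>\nu^2+\gamma^2$, in which the noise stabilizes an unstable wave.

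We do not treat the borderline $\beta=\beta_c$, and we make no claim when $u^*_\Gamma$ is linearly unstable. The bound \eqref{eq:new} holds for all kernels, but we prove its optimality only under condition \eqref{eq:K} below.

\subsection{Tracking the radiation}
The renormalization of the loss is the It\^o--Stratonovich correction. For linear waves in random media, it is classical that this correction damps the coherent part of the field \cite{DP,GK}. For NLS solitons, damping by multiplicative noise was observed numerically by Debussche and Di Menza \cite{DDM}. Spreading a fixed noise power over many modes, so that only the correction survives in a negative Sobolev norm, is an idea introduced for transport noise by Galeati \cite{Gal} and quantified in \cite{FGL,GL}. There the correction is a Laplacian, whose smoothing controls the nonlinearity. Here it has order zero, the scattered mass remains in the system, and the estimates must hold for exponentially long times.

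We split the solution as $u=y+\zeta+z$, where the radiation $z$ is the stochastic convolution. Since $z$ is not small in $L^2$, each of the three ways in which it acts on $y$ needs its own argument.
\begin{enumerate}
\item The terms which are nonlinear in $z$ are small by dispersion. We prove a stochastic Strichartz estimate whose bound depends on $\rho$ only (Proposition~\ref{prop:conv}).
\item The forcing $\mu\bar z$ is nonresonant. Its effect $\zeta$ can be integrated explicitly, as in a normal form transformation, and is two derivatives smoother than $z$.
\item The linear interaction between $z$ and the wave is small by local smoothing.
\end{enumerate}
We then control $y$ by the resetting procedure of \cite{GWW,vW}. An It\^o identity for the mass of $z$ closes the argument.

\subsection{Outline}
Section~\ref{sec:prelim} collects notation and linear estimates, and Section~\ref{sec:main} states the results. Stability and the lifetime asymptotics are proved in Section~\ref{sec:stab}, and extinction in Section~\ref{sec:ext}. The stochastic Strichartz estimate and the linear stability criterion are proved in Appendices~\ref{app:conv} and~\ref{app:lin}.

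\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R;\mathbb C)$, and regard $L^2$ as a real Hilbert space with $\langle f,g\rangle=\Real\int f\bar g$. The norm of $H^s$ is $\|(1-\Delta)^{s/2}f\|_2$, and $\cT_af=f(\cdot+a)$.

Let $D_N$, $N\in\{1,2,4,\dots\}$, be smooth Littlewood--Paley operators which sum to the identity. Their symbols are real, even, and supported in $\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ if $N=1$. For a compact interval $I$ we set
\begin{align*}
 \|f\|_{S(I)}&\coloneqq\|f\|_{L^8(I;L^4)},\qquad\qquad \|f\|_{X(I)}\coloneqq\sup_I\|f\|_2+\|f\|_{S(I)},\\
 \|f\|_{Y(I)}&\coloneqq\sup_I\|f\|_{H^{-1}}+\sum_NN^{-1/2}\|D_Nf\|_{L^2(I;L^4)}.
\end{align*}
These norms are invariant under spatial translation and complex conjugation.

Constants $c,C>0$ may change from line to line. They may depend on $\nu,\gamma,\mu,\kappa$ and on quantities declared fixed, but never on $\phi$.

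\subsection{Stochastic set-up}
Let $W$ be a cylindrical Wiener process in $L^2(\R;\R)$ with respect to a filtration $(\cF_t)$ satisfying the usual conditions. Let $(e_j)$ be an orthonormal basis of $L^2(\R;\R)$. We put $\Phi f=\phi*f$, and let $\Phi^*$ be convolution with $\phi(-\,\cdot)$. With $A\coloneqq\nu-\Delta$, the It\^o form of \eqref{eq:strat} is
\begin{equation}\label{eq:ito}
 \mathrm du=\bigl[-(iA+\Gamma)u+\mu\bar u+i\kappa|u|^2u\bigr]\dd t-iu\Phi\dd W,\qquad u(0)=u_0.
\end{equation}
We use the following facts from \cite[Theorem 3.1 and Section 4.3]{GWW}. For every $\cF_0$-measurable $u_0$ with values in $L^2$, equation \eqref{eq:ito} has a unique global mild solution. Its paths are continuous in $L^2$ and lie in $L^6(I;L^6)\cap S(I)$ for every compact $I$. Moreover,
\begin{equation}\label{eq:mass}
 \frac{\mathrm d}{\mathrm dt}\|u\|_2^2=-2\gamma\|u\|_2^2+2\mu\Real\int u^2\dd x,\qquad\text{so that}\quad\|u(t+s)\|_2\le e^{\mu s}\|u(t)\|_2.
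\end{equation}

Let $\cR(E)$ denote the space of radonifying operators from $L^2(\R;\R)$ to a Banach space $E$. If $E$ is a Hilbert space, its norm is the Hilbert--Schmidt norm. For $E=L^4$ we use the equivalent norm $\|\Psi\|_{\cR(L^4)}=\|(\sum_j|\Psi e_j|^2)^{1/2}\|_4$.

\begin{lemma}\label{lem:noise}
There are real functions $\phi_1,\phi_2$ with $\phi=\phi_1+\phi_2$, $\|\phi_1\|_2\le\rho$, $\|\hat\phi_2\|_\infty\le\rho$ and $\|\phi_2\|_2\le\beta$. For $F\in L^1\cap L^2$ and $h\in L^2$ we have
\begin{subequations}
\begin{gather}
 \|\Phi^*F\|_2\le C\rho\,(\|F\|_1+\|F\|_2),\label{eq:adj}\\
 \textstyle\sum_j|\widehat{h\Phi e_j}|^2=|\hat\phi|^2*|\hat h|^2,\label{eq:spec}\\
 \|h\Phi\|_{\cR(L^2)}=\beta\|h\|_2,\qquad \|h\Phi\|_{\cR(H^{-1})}\le C\rho\|h\|_2.\label{eq:hs}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
The symmetric set $B=\{|\hat\phi|>\rho\}$ has measure at most one, since otherwise a subset of measure one would contradict \eqref{eq:rho}. Take $\hat\phi_1=\ind_B\hat\phi$. Young's inequality for $\phi_1$ and Plancherel's theorem for $\phi_2$ give \eqref{eq:adj}.

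By Parseval's identity, the left-hand side of \eqref{eq:spec} at $\xi$ equals $(2\pi)^{-1}\|\Phi^*(e^{-i\xi x}h)\|_2^2$, which is the right-hand side. Integrating \eqref{eq:spec} against $1$ and $(1+\xi^2)^{-1}$ gives \eqref{eq:hs}, because $\int(1+\xi^2)^{-1}|\hat\phi(\xi-k)|^2\dd\xi\le(1+\pi)\rho^2$ for all $k$.
\end{proof}

We recall two martingale inequalities. A real continuous local martingale $M$ with $M(0)=0$ satisfies
\begin{equation}\label{eq:expmart}
 \PP\bigl[\text{there is $t$ with }M(t)\ge\lambda\text{ and }[M](t)\le v\bigr]\le e^{-\lambda^2/(2v)},\qquad\lambda,v>0.
\end{equation}
Next, let $E$ be a $2$-smooth Banach space, such as a Hilbert space, $L^4$ or $S(I)$. Let $V$ be a $C_0$-semigroup of contractions on $E$, possibly the identity. For progressively measurable $\Psi$ and $q\ge2$ we have, by \cite[Theorem 1.1]{Sei} and \cite[Theorem 4.1]{NV},
\begin{equation}\label{eq:bdg}
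 \Bigl\|\sup_{t\le T}\Bigl\|\int_0^tV(t-s)\Psi(s)\dd W(s)\Bigr\|_E\Bigr\|_{L^q(\Omega)}\le C_E\sqrt q\,\|\Psi\|_{L^q(\Omega;L^2(0,T;\cR(E)))}.
\end{equation}
We also need a variant in which the tail is governed by the operator norm of $\Psi$. The proof uses the standard device of smoothing the norm.

\begin{lemma}\label{lem:twovar}
Let $E$ be $L^4$ or a separable Hilbert space. Suppose that, for constants $\alpha_1,\alpha_2>0$, almost surely
\[
 \int_0^T\|\Psi\|_{\cR(E)}^2\dd t\le\alpha_1^2,\qquad \int_0^T\|\Psi\|_{L^2\to E}^2\dd t\le\alpha_2^2.
\]
Then $M^*=\sup_{t\le T}\|\int_0^t\Psi\dd W\|_E$ satisfies $\PP[M^*>3\alpha_1+\lambda]\le e^{-\lambda^2/(2\alpha_2^2)}$ for $\lambda>0$. In particular, $\|M^*\|_{L^q(\Omega)}\le3\alpha_1+C\sqrt q\,\alpha_2$.
\end{lemma}

\begin{proof}
For $E=L^4$, let $f(v)=(\|v\|_4^4+\alpha_1^4)^{1/4}$. Then $|f'(v)[h]|\le\|h\|_4$ and $f''(v)[h,h]\le3f(v)^{-3}\int|v|^2|h|^2$. By H\"older's inequality,
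\[
 \sum_jf''(v)[\Psi e_j,\Psi e_j]\le3\alpha_1^{-1}\|\Psi\|_{\cR(E)}^2.
\]
In a Hilbert space, $f(v)=(\|v\|^2+\alpha_1^2)^{1/2}$ is $1$-Lipschitz and satisfies the same inequality. It\^o's formula \cite{BNVW} now gives $f(\int_0^t\Psi\dd W)\le\frac52\alpha_1+M(t)$, where $M$ is a martingale with $[M](T)\le\alpha_2^2$. Apply \eqref{eq:expmart}.
\end{proof}

\subsection{Strichartz estimates}
Let $U(t)\coloneqq e^{-(iA+\Gamma)t}$. For $t>0$ its kernel has modulus $e^{-\Gamma t}(4\pi t)^{-1/2}$, and hence
\begin{equation}\label{eq:disp}
 \|U(t)g\|_4\le Ct^{-1/4}e^{-\Gamma t}\|g\|_{4/3}.
\end{equation}
On $I=[t_0,t_1]$, the Strichartz estimates \cite[Theorem 2.3.3]{Caz} read
\begin{equation}\label{eq:strich}
 \Bigl\|U(\cdot-t_0)g+\int_{t_0}^\cdot U(\cdot-s)(F_1+F_2)\dd s\Bigr\|_{X(I)}\le C\bigl(\|g\|_2+\|F_1\|_{L^1(I;L^2)}+\|F_2\|_{L^{8/7}(I;L^{4/3})}\bigr).
\end{equation}
The constant is independent of $I$ and of $\Gamma\ge0$, since in the usual proof the damping factor can be bounded by one.

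We also use the local smoothing estimate $\sup_x\||\partial_x|^{1/2}e^{it\Delta}g(x)\|_{L^2_t}\le C\|g\|_2$ of \cite{KPV}. It implies
\begin{equation}\label{eq:kato}
 \|\chi e^{it\Delta}g\|_{L^2(\R^2)}\le CN^{-1/2}\|\chi\|_2\|g\|_2\qquad\text{if $\hat g$ vanishes on }(-N,N).
\end{equation}

Our main probabilistic tool concerns the stochastic convolution
\[
 \cZ[h](t)\coloneqq\int_0^tU(t-s)h(s)\Phi\dd W(s).
\]
The estimates of \cite{dBD,BM,GWW} bound such integrals by radonifying norms of the noise, which here amounts to $\beta$. The following bounds involve only $\rho$. They are proved in Appendix~\ref{app:conv}.

\begin{proposition}\label{prop:conv}
There are $c,C>0$, depending only on $\gamma$, with the following property. Let $h$ be progressively measurable, with $\|h\|_{X(I)}\le1$ almost surely for every interval $I$ of length one. Then for all $n\in\N_0$ and $\eta>0$,
\[
 \PP\bigl[\|\cZ[h]\|_{Y([n,n+1])}>\eta\bigr]+\PP\bigl[\|\cZ[h]\|_{S([n,n+1])}>\eta+C\sqrt\rho\,\bigr]\le Ce^{-c\eta^2/\rho^2}.
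\]
\end{proposition}

\subsection{Solitary waves and linear stability}
Let $\Gamma\in(0,\mu)$ and abbreviate $u^*=u^*_\Gamma$. We expand
\[
 i\kappa|u^*+w|^2(u^*+w)=i\kappa|u^*|^2u^*+\cB w+\cN(w),\qquad \cB w\coloneqq i\kappa\bigl(2|u^*|^2w+(u^*)^2\bar w\bigr).
\]
By H\"older's inequality,
\begin{equation}\label{eq:N}
 \|\cN(w)\|_{4/3}\le C\bigl(\|w\|_4^2+\|w\|_4^3\bigr).
\end{equation}
The linearization around $u^*$ is the real-linear operator $\cL w=-(iA+\Gamma)w+\mu\bar w+\cB w$. It is a bounded perturbation of $-iA$ on each $H^s$, so it generates a $C_0$-group $P(t)$ on each $H^s$. Translation invariance gives $P(t)\partial_xu^*=\partial_xu^*$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $(\partial_xu^*)^\perp$.

\begin{definition}
The \emph{stable set} $\cS$ consists of all $\Gamma\in(0,\mu)$ for which there are $C,b>0$ with
\begin{equation}\label{eq:decay}
 \|\Pi P(t)\|_{L^2\to L^2}\le Ce^{-bt},\qquad t\ge0.
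\end{equation}
\end{definition}

The linear stability on which \cite{GWW} is based implies $\gamma\in\cS$.

Since $\Pi P(t+s)=\Pi P(t)\Pi P(s)$, we have $\Gamma\in\cS$ if and only if $\|\Pi P(t)\|<1$ for some $t>0$. The operator $\Pi P(t)$ is norm continuous in $\Gamma$, locally uniformly in $t$. Hence $\cS$ is open, and the constants in \eqref{eq:decay} can be chosen uniformly on compact subsets of $\cS$.

By duality, $P(t)^*\Pi$ decays exponentially on $L^2$. The operator $\cL^*$ commutes with $P(t)^*$, takes values in $(\partial_xu^*)^\perp$, and has a graph norm equivalent to that of $H^2$. So $P(t)^*\Pi$ also decays on $H^2$, and interpolation yields
\begin{equation}\label{eq:dual}
 \|P(t)^*g\|_{H^1}\le Ce^{-bt}\qquad\text{for }g\in\cD\coloneqq\{g:\|g\|_{H^1}\le1,\ \langle g,\partial_xu^*\rangle=0\}.
\end{equation}

We need the stability result of \cite{KS} in a form which remains valid as $\Gamma$ approaches $\mu$. The proof is in Appendix~\ref{app:lin}.

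\begin{proposition}\label{prop:criterion}
If $\Gamma\in(0,\mu)$ and $\sqrt{\mu^2-\Gamma^2}\le\nu/27$, then $\Gamma\in\cS$.
\end{proposition}

\section{Main results}\label{sec:main}
From now on $u$ solves \eqref{eq:ito}, and $\beta$, $\rho$, $\Gamma$ and $r$ are given by \eqref{eq:rho} and \eqref{eq:r}.

\subsection{Orbital stability}

\begin{theorem}\label{thm:stab}
For every compact $J\subset\cS$ there exist $c,C>0$ such that the following holds. Let $\phi$ be any kernel with $\Gamma\in J$, let $\eps\in(0,1]$, and suppose that $\|u_0-u^*_\Gamma\|_2\le c\eps$ almost surely. Then there is an adapted process $a$, with $a(0)=0$ and constant on each interval $[n,n+1)$, $n\in\N_0$, such that
\[
 w(t)\coloneqq u(t)-u^*_\Gamma(\cdot+a(t))
\]
has the following property. For every $T>0$, with probability at least $1-C(1+T)e^{-c\eps^2/\rho^2}$, we have for all $t\in[0,T]$
\begin{subequations}\label{eq:concl}
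\begin{align}
 \|w(t)\|_{H^{-1}}&\le\eps,\label{eq:concla}\\
 \|w\|_{L^8(t,t+1;L^4)}&\le\eps+C\sqrt\rho,\label{eq:conclb}\\
 \bigl|\,\|w(t)\|_2^2-r(t)^2\bigr|&\le\eps(\eps+\beta).\label{eq:conclc}
\end{align}
\end{subequations}
\end{theorem}

\begin{remark}
By \eqref{eq:concla}, the inner product of $w(t)$ with any translate of $u^*_\Gamma$ is $O(\eps)$. Hence $\inf_a\|u(t)-u^*_\Gamma(\cdot+a)\|_2^2=r(t)^2+O(\eps)$, and no other choice of phase removes the radiation.
\end{remark}

Since $\rho\le\beta$, the next statement contains \eqref{eq:old}.

\begin{corollary}\label{cor:weak}
Suppose that $\gamma\in\cS$. There exist $c,C>0$ such that
\[
 \PP\Bigl[\sup_{t\le T}\inf_a\|u(t)-u^*_\gamma(\cdot+a)\|_2\ge\eps\Bigr]\le C(1+T)e^{-c\eps^2/\rho^2}
\]
for all $T>0$, $\eps\in(0,1]$, and all $\phi$ and $u_0$ with $\beta+\|u_0-u^*_\gamma\|_2\le c\eps$ almost surely.
\end{corollary}

\subsection{Lifetime}
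Define
\[
 d(f)\coloneqq\inf_a\|f-\cT_au^*_\Gamma\|_{H^{-1}},\qquad \tau_\eps\coloneqq\inf\{t\ge0:d(u(t))\ge\eps\},
\]
and, with $\cD$ as in \eqref{eq:dual},
\begin{equation}\label{eq:Lambda}
 \Lambda\coloneqq\sup_{g\in\cD}\int_0^\infty\bigl\|\Phi^*\Imag\bigl(\overline{u^*_\Gamma}\,P(t)^*g\bigr)\bigr\|_2^2\dd t.
\end{equation}
We consider kernels whose spectral density at bounded frequencies is comparable to its maximum. That is, for some $L\in\N$,
\begin{equation}\label{eq:K}
 \|\hat\phi\|_\infty^2\le L\int_{-L}^L|\hat\phi|^2\dd\xi.
\end{equation}
A single $L$ works for all multiples of a fixed kernel in $L^1\cap L^2$. Likewise, a single $L$ works for the whole family \eqref{eq:scaling} with fixed $\varphi$.

\begin{theorem}\label{thm:life}
For every compact $J\subset\cS$, $L\in\N$ and $\alpha\in(0,1)$, there exist $c,C,\eps'>0$ such that the following holds. Let $\phi$ satisfy \eqref{eq:K} and $\Gamma\in J$, and let $u_0=u^*_\Gamma$. Then $c\rho^2\le\Lambda\le C\rho^2$, and for all $\eps\in(0,\eps']$,
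\[
 \PP\Bigl[e^{(1-\alpha)\eps^2/(2\Lambda)}\le\tau_\eps\le e^{(1+\alpha)\eps^2/(2\Lambda)}\Bigr]\ge1-Ce^{-c\eps^2/\rho^2}.
\]
\end{theorem}

\begin{remark}
For the kernels \eqref{eq:scaling} with fixed $\sigma$, Plancherel's theorem and \eqref{eq:dual} show that $\Lambda/\ell\to\sigma^2(\int\varphi)^2\Lambda_0$ as $\ell\to0$. Here $\Lambda_0$ is defined by omitting $\Phi^*$ from \eqref{eq:Lambda}.
\end{remark}

\subsection{Extinction}

\begin{theorem}\label{thm:ext}
For all $\alpha,R>0$ there exist $c,C>0$ such that the following holds. If $\phi$ is any kernel with $\Gamma\ge\mu+\alpha$, and $\|u_0\|_2\le R$ almost surely, then
\[
 \PP\bigl[\|u(t)\|_2\le Ce^{-ct}\|u_0\|_2\text{ for all }t\ge0\bigr]\ge1-Ce^{-c/\rho^2}.
\]
\end{theorem}

\begin{remark}
No upper bound on $\beta$ is required. The theorem therefore applies to the approximations $\phi=\sigma\ell^{-1}\varphi(\cdot/\ell)$ of space-time white noise, for which $\rho\le\sigma\|\hat\varphi\|_\infty$ and $\beta\to\infty$ as $\ell\to0$. For any small fixed $\sigma$, such noise destroys the wave with high probability once $\ell$ is small enough.
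\end{remark}

\section{Proof of stability}\label{sec:stab}

\subsection{Decomposition of the solution}
In this subsection $\Gamma\ge\gamma$ is arbitrary. Define
\[
 z\coloneqq-i\cZ[u],\qquad \zeta(t)\coloneqq\mu\int_0^tU(t-s)\bar z(s)\dd s,\qquad y\coloneqq u-z-\zeta.
\]
Then $y(0)=u_0$, and each path of $y$ is a mild solution of
\begin{equation}\label{eq:y}
 \partial_ty=-(iA+\Gamma)y+\mu(\bar y+\bar\zeta)+i\kappa|u|^2u.
\end{equation}

\begin{lemma}\label{lem:rad}
Fix $R>0$ and $T_0\in\N$. Let $\tau$ be a stopping time and let $m>0$ be $\cF_0$-measurable. Suppose that $\|u\|_{X(I)}\le Rm$ for all intervals $I\subset[0,\tau]$ of length at most one. Let $j\in\N_0$, $\eta>0$ and $I=[jT_0,(j+1)T_0]\cap[0,\tau]$. Then, with probability at least $1-Ce^{-c\eta^2/\rho^2}$,
\[
 \sup_I\|\zeta\|_{H^1}+\|z\|_{Y(I)}\le\eta m,\qquad \|z\|_{S(I)}\le(\eta+C\sqrt\rho)m.
\]
\end{lemma}

\begin{proof}
We have $\bar z(s)=i\int_0^se^{(iA-\Gamma)(s-s')}\bar u(s')\Phi\dd W(s')$ and
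\[
 \int_{s'}^te^{-iA(t-s)}e^{iA(s-s')}\dd s=(2iA)^{-1}\bigl(e^{iA(t-s')}-e^{-iA(t-s')}\bigr).
\]
The stochastic Fubini theorem therefore gives
\[
 \zeta=\tfrac12\mu A^{-1}\bigl(\overline{\cZ[u]}-\cZ[\bar u]\bigr).
\]
As $\nu>0$, the operator $A^{-1}$ is bounded from $H^{-1}$ to $H^1$. It remains to apply Proposition~\ref{prop:conv} to $h=(Rm)^{-1}\ind_{[0,\tau]}u$ and to $\bar h$, on each of the $T_0$ unit intervals, with a small multiple of $\eta$ in place of $\eta$.
\end{proof}

\subsection{Deterministic estimates}
For the rest of Section~\ref{sec:stab}, a compact set $J\subset\cS$ is fixed and $\Gamma\in J$. In particular $\beta^2\le2\mu$. By \eqref{eq:decay} we can fix $T_0\in\N$ such that
\begin{equation}\label{eq:contr}
 \|P(T_0)f-\cP(f)\partial_xu^*\|_2\le\tfrac12\|f\|_2,\qquad\text{where}\quad \cP(f)\coloneqq\frac{\langle P(T_0)f,\partial_xu^*\rangle}{\|\partial_xu^*\|_2^2}.
\end{equation}
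In the next two lemmas, $I=[t_0,t_1]$ has length at most $T_0$.

\begin{lemma}\label{lem:smooth}
For $f\in C(I;L^2)$ we have $\bigl\|\int_{t_0}^\cdot U(\cdot-s)\cB f(s)\dd s\bigr\|_{X(I)}\le C\|f\|_{Y(I)}$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. It suffices to treat $\chi f$ in place of $\cB f$, where $\chi=|u^*|^2$. Let $F\in L^2(I;L^4)$ have spatial frequencies in the support of the symbol of $D_N$. We claim that
\begin{equation}\label{eq:claim}
 \int_I\bigl|\langle\chi F(s),e^{is\Delta}g\rangle\bigr|\dd s\le CN^{-1/2}\|F\|_{L^2(I;L^4)}\|g\|_2,\qquad g\in L^2.
\end{equation}
For $N=1$ this is H\"older's inequality. For $N\ge2$, write $g=g_1+g_2$ with $\hat g_1=\ind_{\{|\xi|\ge N/4\}}\hat g$. The contribution of $g_1$ is controlled by \eqref{eq:kato}, since
\[
 \|\chi e^{is\Delta}g_1\|_{L^2(I;L^{4/3})}\le\|u^*\|_4\,\|u^*e^{is\Delta}g_1\|_{L^2(\R^2)}\le CN^{-1/2}\|g\|_2.
\]
In the contribution of $g_2$, only the frequencies $|\xi|\ge N/4$ of $\chi$ matter. This part of $\chi$ has $L^4$-norm at most $CN^{-1}$, so H\"older's inequality completes the proof of \eqref{eq:claim}.

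On $I$, the operators $U(\pm s)$ differ from $e^{\pm is\Delta}$ by bounded scalar factors, which can be absorbed into $F$. By duality, \eqref{eq:claim} thus gives
\[
 \sup_{t\in I}\Bigl\|\int_0^tU(-s)\chi F(s)\dd s\Bigr\|_2\le CN^{-1/2}\|F\|_{L^2(I;L^4)}.
\]
By \eqref{eq:strich}, the same bound holds for the $S(I)$-norm of $\int_IU(\cdot-s)\chi F(s)\dd s$. This is an estimate from $L^2$ to $L^8$ in time. Since $2<8$, the Christ--Kiselev lemma \cite{CK} shows that it persists when the integral is restricted to $s<t$. Now take $F=D_Nf$ and sum over $N$.
\end{proof}

\begin{lemma}\label{lem:step}
There are $\delta_0,C>0$ such that the following holds pathwise. Let $0<\eta\le\delta\le\delta_0$, $a\in\R$ and $v=\cT_{-a}y-u^*$. Suppose that $\|v(t_0)\|_2\le\delta$ and
\begin{equation}\label{eq:good}
 \sup_I\|\zeta\|_{H^1}+\|z\|_{Y(I)}+\|z\|_{S(I)}^2\le2\eta.
\end{equation}
Then $\|v\|_{X(I)}\le C\delta$ and $\|v-P(\cdot-t_0)v(t_0)\|_{X(I)}\le C(\eta+\delta^2)$.
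\end{lemma}

\begin{proof}
By translation we may assume $a=0$. Then \eqref{eq:y} becomes
\[
 \partial_tv=\cL v+F,\qquad F\coloneqq\mu\bar\zeta+\cB\zeta+\cB z+\cN(v+\zeta+z).
\]
For $t\in I$ put $k(t)=\|v\|_{X([t_0,t])}$. By \eqref{eq:strich}, \eqref{eq:N}, \eqref{eq:good} and Lemma~\ref{lem:smooth}, the function $G=\int_{t_0}^\cdot U(\cdot-s)F\dd s$ satisfies
\[
 \|G\|_{X([t_0,t])}\le C\bigl(\eta+k(t)^2+k(t)^3\bigr).
\]
The difference $f=v-P(\cdot-t_0)v(t_0)$ solves $f=G+\int_{t_0}^\cdot U(\cdot-s)(\mu\bar f+\cB f)\dd s$. Gr\"onwall's inequality in $L^2$, followed by \eqref{eq:strich}, gives $\|f\|_{X([t_0,t])}\le C\|G\|_{X([t_0,t])}$. In the same way, $\|P(\cdot-t_0)v(t_0)\|_{X(I)}\le C\delta$.

Thus $k\le C(\delta+k^2+k^3)$ on $I$. Since $k$ is continuous and $k(t_0)\le\delta$, we obtain $k\le C\delta$ if $\delta_0$ is small. Both assertions follow.
\end{proof}

\subsection{Orbital stability}

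\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Define $a(t)=a_j$ for $t\in[jT_0,(j+1)T_0)$, where
\[
 a_0=0,\qquad a_{j+1}=a_j+\cP\bigl(\cT_{-a_j}y(jT_0)-u^*\bigr).
\]
We replace $T$ by the smallest multiple of $T_0$ exceeding $T+1$. For a small constant $\vartheta>0$, put
\[
 \delta=\vartheta\eps,\qquad\eta=\vartheta^2\eps,
\]
and assume $\|u_0-u^*\|_2\le\delta$. We may also assume $\rho\le\vartheta^3\eps$. Indeed, otherwise $\eps/\rho$ is bounded and the theorem holds trivially for large $C$. The constants $C$ below do not depend on $\vartheta$.

\emph{Step 1: localization.}
Let $\cE(t)=\|z(t)\|_2^2-r(t)^2$. Fix $R$ such that $R\ge3+\|u^*\|_2+\|u^*\|_4+r(\infty)+\beta$ for all kernels with $\Gamma\in J$, and set
\[
 \tau\coloneqq T\wedge\inf\bigl\{t\ge0:\|u\|_{X([(t-1)_+,t])}\ge R\ \text{ or }\ |\cE(t)|\ge\tfrac12\eps(\eps+\beta)\bigr\}.
\]
Both quantities in this definition are continuous in $t$ and start below their thresholds. On $[0,\tau]$ we have
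\begin{equation}\label{eq:zL2}
 \|z\|_2\le r(\infty)+\beta+\eps\le C(\beta+\eps).
\end{equation}
Apply Lemma~\ref{lem:rad} with $m=1$ for each $j<T/T_0$. This gives an event $\Omega_1$ of probability at least $1-CTe^{-c\eta^2/\rho^2}$ on which its conclusion holds for all these $j$. For small $\vartheta$ we have $(\eta+C\sqrt\rho)^2\le\eta$. Hence, on $\Omega_1$, condition \eqref{eq:good} holds on each interval $[jT_0,(j+1)T_0]\cap[0,\tau]$.

\emph{Step 2: resetting.}
On $\Omega_1$ we claim that $\|y(jT_0)-\cT_{a_j}u^*\|_2\le\delta$ whenever $jT_0\le\tau$. This holds for $j=0$. Suppose that it holds for $j$ and that $(j+1)T_0\le\tau$. Then $|a_{j+1}-a_j|\le C\delta$. Lemma~\ref{lem:step}, \eqref{eq:contr} and a Taylor expansion of $\cT_{a_{j+1}-a_j}u^*$ give
\[
 \|y((j+1)T_0)-\cT_{a_{j+1}}u^*\|_2\le\tfrac12\delta+C(\eta+\delta^2)\le\delta
\]
for small $\vartheta$. This proves the claim. Using Lemma~\ref{lem:step} once more, we find that on $\Omega_1$
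\begin{equation}\label{eq:decomp}
 u=\cT_{a(\cdot)}u^*+\tilde v+z,\qquad\|\tilde v\|_{X(I)}\le C\delta\quad\text{for all $I\subset[0,\tau]$ of length at most one},
\end{equation}
where $\tilde v=y-\cT_{a(\cdot)}u^*+\zeta$.

\emph{Step 3: the mass of the radiation.}
We apply It\^o's formula to a frequency truncation of $z$ and then remove the truncation. By \eqref{eq:hs},
\[
 \mathrm d\|z\|_2^2=\bigl(-2\Gamma\|z\|_2^2+\beta^2\|u\|_2^2\bigr)\dd t+\mathrm dM,\qquad \mathrm dM=2\langle z,-iu\Phi\dd W\rangle.
\]
Since $2\Gamma=2\gamma+\beta^2$ and $(r^2)'=-2\gamma r^2+\beta^2\|u^*\|_2^2$, this can be written as
\begin{equation}\label{eq:E}
 \mathrm d\cE=-2\gamma\cE\dd t+\beta^2\bigl(\|u-z\|_2^2-\|u^*\|_2^2+2\langle u-z,z\rangle\bigr)\dd t+\mathrm dM.
\end{equation}
On $\Omega_1$ and up to time $\tau$, the expression in parentheses has modulus at most $C\delta$. This follows from \eqref{eq:zL2}, \eqref{eq:decomp} and $\|z\|_{H^{-1}}\le\eta$.

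Because the noise is real, the term $|z|^2$ does not contribute to $M$:
\[
 \frac{\mathrm d[M]}{\mathrm dt}=4\|\Phi^*\Imag(u\bar z)\|_2^2=4\bigl\|\Phi^*\Imag\bigl((u-z)\bar z\bigr)\bigr\|_2^2.
\]
By \eqref{eq:adj} and \eqref{eq:decomp}, this is at most $C\rho^2(\|z\|_2+\|\tilde v\|_4\|z\|_4)^2$ on $\Omega_1$, up to time $\tau$. Consequently, on $\Omega_1$,
\[
 [M](t)-[M](n)\le C\rho^2(\beta+\eps)^2\qquad\text{for }n\in\N_0,\ t\in[n,n+1]\cap[0,\tau].
\]
By \eqref{eq:expmart}, there is $\Omega_2\subset\Omega_1$ with $\PP[\Omega_1\setminus\Omega_2]\le2Te^{-c\delta^2/\rho^2}$ on which $|M(t)-M(n)|\le\delta(\beta+\eps)$ for all such $n$ and $t$. Integration by parts on each unit interval then gives $|\int_0^te^{-2\gamma(t-s)}\dd M(s)|\le C\delta(\beta+\eps)$ for $t\le\tau$. Solving \eqref{eq:E} with $\cE(0)=0$, we conclude that
\begin{equation}\label{eq:Esmall}
 |\cE(t)|\le C\vartheta\,\eps(\eps+\beta)\qquad\text{on $\Omega_2$, for }t\le\tau.
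\end{equation}

\emph{Step 4: conclusion.}
For small $\vartheta$, the estimates \eqref{eq:good}, \eqref{eq:zL2} and \eqref{eq:decomp} give $\|u\|_{X([(\tau-1)_+,\tau])}\le R-1$ on $\Omega_2$. Also, \eqref{eq:Esmall} gives $|\cE(\tau)|\le\frac14\eps(\eps+\beta)$. Hence $\tau=T$ on $\Omega_2$.

Since $w=\tilde v+z$, the bounds \eqref{eq:concla} and \eqref{eq:conclb} follow from \eqref{eq:decomp} and the definition of $\Omega_1$. Finally, $|\|w\|_2^2-\|z\|_2^2|\le C\delta(\beta+\eps)$, so \eqref{eq:conclc} follows from \eqref{eq:Esmall}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Since $\cS$ is open, it contains a compact neighborhood $J$ of $\gamma$, and $\Gamma\in J$ if $c$ is small. Moreover, $r(\infty)+\|u^*_\Gamma-u^*_\gamma\|_2\le C\beta$. For small $c$ we may therefore apply Theorem~\ref{thm:stab} with $\eps/2$. By \eqref{eq:conclc},
\[
 \|u(t)-\cT_{a(t)}u^*_\gamma\|_2\le\tfrac12\eps+C\beta\le\tfrac34\eps.\qedhere
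\]
\end{proof}

\subsection{Lifetime}
We use the seminorm
\[
 |f|_*\coloneqq\dist_{H^{-1}}(f,\R\partial_xu^*)=\sup_{g\in\cD}\langle f,g\rangle.
\]
By \eqref{eq:dual}, $|P(t)f|_*\le Ce^{-bt}\|f\|_{H^{-1}}$. We also have
\begin{equation}\label{eq:geom}
 \|\cT_au^*-u^*\|_{H^{-1}}\ge c\min\{1,|a|\},\qquad \bigl|d(u^*+f)-|f|_*\bigr|\le C\|f\|_{H^{-1}}^2,
\end{equation}
the latter for small $\|f\|_{H^{-1}}$. Indeed, by the first inequality only shifts $|a|\le C\|f\|_{H^{-1}}$ matter in $d(u^*+f)$, and the second follows by Taylor expansion.

\begin{proof}[Proof of Theorem~\ref{thm:life}]
\emph{Step 1: the size of $\Lambda$.}
Condition \eqref{eq:K} implies
\begin{equation}\label{eq:Kcons}
 \|\hat\phi\|_\infty\le\sqrt2L\rho,\qquad\int_{-L}^L|\hat\phi|^2\dd\xi\ge\rho^2/L.
\end{equation}
By \eqref{eq:dual}, the integrand in \eqref{eq:Lambda} is at most $C\rho^2e^{-2bt}$, so $\Lambda\le C\rho^2$.

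Now take $g=iu^*/\|u^*\|_{H^1}\in\cD$. At $t=0$, the function $\Imag(\overline{u^*}P(t)^*g)$ is a positive multiple of $\sech^2(\sqrt\omega x)$, whose Fourier transform is strictly positive. Since $\|P(t)^*g-g\|_2\le Ct$ for $t\le1$, the Fourier transform stays bounded away from zero on $[-L,L]$ for $t\le c$. Hence $\Lambda\ge c\rho^2$.

\emph{Step 2: choice of constants.}
Put $V=\eps^2/(2\Lambda)$ and $\vartheta=\alpha/10$. Choose $K\ge1$ so large that Theorem~\ref{thm:stab}, applied with $K\eps\le1$ and $T=e^{2V}$, gives \eqref{eq:concl} on an event $\Omega_1$ of probability at least $1-Ce^{-V}$.

Next choose $T_1\in\N$ so large that the following two statements hold. First,
\begin{equation}\label{eq:forget}
 |P(t)f|_*\le\frac{\vartheta}{2K}\|f\|_{H^{-1}}\qquad\text{for }t\ge T_1.
\end{equation}
Second, for some $g_0\in\cD$ the integral in \eqref{eq:Lambda}, restricted to $[0,T_1]$, is at least $(1-\vartheta)\Lambda$. By Step 1, $K$ and $T_1$ can be chosen independently of $\phi$ and $\eps$, and constants may now depend on them.

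We take $\eps'$ small. We may also assume that $\eps/\rho$, and hence $V$, exceeds any given constant, since otherwise the claim is trivial.

\emph{Step 3: Gaussian approximation.}
Let $n\in T_1\N_0$ with $n\le e^{(1+\alpha)V}$, so that $n+2T_1\le e^{2V}$. For $t\in[0,2T_1]$ set
\[
 w_n(t)=\cT_{-a(n)}u(n+t)-u^*,\qquad W_n(t)=\cT_{-a(n)}\bigl(W(n+t)-W(n)\bigr).
\]
Since $a(n)$ is $\cF_n$-measurable, $W_n$ is a cylindrical Wiener process independent of $\cF_n$. As $\Phi$ commutes with translations,
\begin{equation}\label{eq:duhamel}
 w_n(t)=P(t)w_n(0)+G_n(t)+\int_0^tP(t-s)\cN(w_n)\dd s+P(t)M_n(t),
\end{equation}
where
\[
 G_n(t)=\int_0^tP(t-s)(-iu^*\Phi)\dd W_n(s),\qquad M_n(t)=\int_0^tP(-s)(-iw_n\Phi)\dd W_n(s).
\]
On $\Omega_1$, the continuity of $u$, \eqref{eq:concla} and \eqref{eq:geom} show that the jumps of $a$ are at most $C\eps$. Thus, on $\Omega_1$ and $[0,2T_1]$,
\[
 \|w_n(0)\|_{H^{-1}}\le K\eps,\quad \|w_n\|_{H^{-1}}\le C\eps,\quad\|w_n\|_2\le C,\quad\|w_n\|_{S([0,2T_1])}\le C(\eps+\sqrt\rho).
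\]
Since $L^{4/3}\subset H^{-1}$, it follows from \eqref{eq:N} that the third term in \eqref{eq:duhamel} has $H^{-1}$-norm at most $C(\eps^2+\rho)$.

For $M_n$ we use \eqref{eq:hs} together with
\[
 \|w_n\Phi f\|_{H^{-1}}\le C\|w_n\|_4\|\Phi f\|_2\le C\rho\|w_n\|_4\|f\|_2,
\]
which follows from \eqref{eq:Kcons}. So on $\Omega_1$ the integrand of $M_n$ satisfies the bounds of Lemma~\ref{lem:twovar} with $E=H^{-1}$, $\alpha_1=C\rho$ and $\alpha_2=C\rho(\eps+\sqrt\rho)$. We stop the integrand when either bound is about to be exceeded, and apply the lemma with $\lambda=\sqrt{6V}\alpha_2$. This gives
\[
 \sup_{t\le2T_1}\|P(t)M_n(t)\|_{H^{-1}}\le C\rho+C\eps(\eps+\sqrt\rho)
\]
on $\Omega_1$, except on an event of probability at most $e^{-3V}$.

All these errors are small multiples of $\eps$ when $\eps$ and $\rho/\eps$ are small. We sum the exceptional probabilities over $n$ and use \eqref{eq:geom} and \eqref{eq:forget}. It follows that, on an event $\Omega_2$ of probability at least $1-Ce^{-V}$,
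\begin{equation}\label{eq:approx}
 \bigl|d(u(n+t))-|G_n(t)|_*\bigr|\le\vartheta\eps
\end{equation}
for all the $n$ under consideration and all $t\in[T_1,2T_1]$. For $n=0$ the same holds for all $t\in[0,2T_1]$, because $w_0(0)=0$.

\emph{Step 4: the two bounds.}
All $G_n$ have the same Gaussian law, and
\[
 \E\langle G_n(t),g\rangle^2=\int_0^t\bigl\|\Phi^*\Imag(\overline{u^*}P(s)^*g)\bigr\|_2^2\dd s\le\Lambda,\qquad g\in\cD.
\]
By \eqref{eq:hs} and \eqref{eq:bdg}, applied to the martingale $P(-t)G_n(t)$, we have $\E\sup_{t\le2T_1}|G_n(t)|_*\le C\rho\le\vartheta\eps$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} states that this supremum exceeds its mean by $\lambda$ with probability at most $e^{-\lambda^2/(2\Lambda)}$. Thus
\[
 \PP\Bigl[\sup_{t\le2T_1}|G_n(t)|_*\ge(1-\vartheta)\eps\Bigr]\le e^{-(1-2\vartheta)^2V}\le e^{-(1-\alpha/2)V}.
\]
By \eqref{eq:approx} and a union bound, $\PP[\Omega_2\cap\{\tau_\eps<e^{(1-\alpha)V}\}]\le2e^{-\alpha V/2}$.

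Conversely, on $\Omega_2\cap\{\tau_\eps>e^{(1+\alpha)V}\}$ we have $\langle G_n(T_1),g_0\rangle\le(1+\vartheta)\eps$ for the first $\lfloor e^{(1+\alpha)V}/T_1\rfloor$ values of $n$. These Gaussian variables are independent, since $G_n(T_1)$ is $\cF_{n+T_1}$-measurable and independent of $\cF_n$. Their variance is at least $(1-\vartheta)\Lambda$, and $(1+\vartheta)^2/(1-\vartheta)\le1+4\vartheta$. So for large $V$, each of them exceeds $(1+\vartheta)\eps$ with probability at least $e^{-(1+\alpha/2)V}$. Therefore
\[
 \PP\bigl[\Omega_2\cap\{\tau_\eps>e^{(1+\alpha)V}\}\bigr]\le\exp\bigl(-e^{\alpha V/2}/(2T_1)\bigr)\le Ce^{-V}.
\]
Since $V\ge c\eps^2/\rho^2$, the proof is complete.
\end{proof}

\section{Proof of extinction}\label{sec:ext}
Fix $\alpha,R>0$ and assume $\Gamma\ge\mu+\alpha$. We first show that the norm drops by a fixed factor in a fixed time.

\begin{proposition}\label{prop:drop}
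There are $T_0\in\N$ and $c,C>0$ such that, if $0<\|u_0\|_2\le R$ almost surely, then
\[
 \PP\bigl[\|u(T_0)\|_2>\tfrac14\|u_0\|_2\bigr]\le Ce^{-c/\rho^2}.
\]
\end{proposition}

\begin{proof}
Write $m=\|u_0\|_2$. We will choose $T_0$, then $K\ge e^{\mu T_0}$, and finally $\eta\in(0,1]$. Constants $C$ and $C_0$ are independent of these choices, while $C_K$ may depend on $T_0$ and $K$. We may assume that $\rho$ is small in terms of all three. Let
\[
 \tau\coloneqq T_0\wedge\inf\{t\ge0:\|u\|_{S([0,t])}\ge Km\}.
\]
By \eqref{eq:mass}, $\|u\|_{X([0,\tau])}\le2Km$. Lemma~\ref{lem:rad} shows that
\begin{equation}\label{eq:extgood}
 \sup_{[0,\tau]}\|\zeta\|_{H^1}+\sup_{[0,\tau]}\|z\|_{H^{-1}}+\|z\|_{S([0,\tau])}\le\eta m
\end{equation}
outside an event of probability at most $C_Ke^{-\eta^2/(C_K\rho^2)}$. We work on the event \eqref{eq:extgood}.

\emph{Step 1: decay of $y$.}
Since $|u|^2u\in L^1(0,T_0;L^2)$, the $L^2$ energy identity holds for \eqref{eq:y}. Using $\langle i|u|^2u,u\rangle=0$, we obtain
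\[
 \frac{\mathrm d}{\mathrm dt}\|y\|_2^2\le-2\alpha\|y\|_2^2+2\mu\|\zeta\|_2\|y\|_2+2\kappa\|u\|_4^3\|z+\zeta\|_4.
\]
As $m\le R$, it follows that
\begin{equation}\label{eq:ydecay}
 \|y(t)\|_2^2\le(e^{-\alpha t}+C_K\eta)m^2,\qquad t\le\tau.
\end{equation}
We require $C_K\eta\le1$.

\emph{Step 2: $\tau=T_0$.}
Let $I\subset[0,\tau]$ have length at most $h\le1$. By \eqref{eq:strich}, \eqref{eq:y}, \eqref{eq:extgood} and \eqref{eq:ydecay},
\[
 \|u\|_{S(I)}\le C_0m+C_0h^{1/2}\|u\|_{S(I)}^3.
\]
Fix $h$ with $8C_0^3R^2h^{1/2}<1$. Continuity in the endpoint of $I$ gives $\|u\|_{S(I)}\le2C_0m$. Hence $\|u\|_{S([0,\tau])}\le2C_0\lceil T_0/h\rceil m$. Choosing $K>2C_0\lceil T_0/h\rceil$, we get $\tau=T_0$.

\emph{Step 3: the radiation is not amplified.}
Let $\cQ=(2iA+2\Gamma)^{-1}$. This operator is symmetric for the bilinear form $\int fg\dd x$, and it is bounded from $H^{-1}$ to $H^1$ uniformly in $\Gamma$. It\^o's formula, again justified by frequency truncation, gives
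\[
 \mathrm d\Real\int z\,\cQ z\dd x=-\Real\int z^2\dd x\dd t-\sum_j\Real\int(u\Phi e_j)\,\cQ(u\Phi e_j)\dd x\dd t+\mathrm dM,
\]
where $\mathrm d[M]=4\|\Phi^*\Imag(u\cQ z)\|_2^2\dd t$. By \eqref{eq:hs}, the sum has modulus at most $C\rho^2\|u\|_2^2$. By \eqref{eq:adj},
\[
 \frac{\mathrm d[M]}{\mathrm dt}\le C\rho^2\|u\|_2^2\|z\|_{H^{-1}}^2\le C_K\rho^2m^4.
\]
We apply \eqref{eq:expmart} to $\pm M/m^2$ and discard a further event of probability at most $2e^{-\eta^2/(C_K\rho^2)}$. Then $|M|\le\eta m^2$ on $[0,T_0]$, and therefore
\begin{equation}\label{eq:nogain}
 \sup_{t\le T_0}\Bigl|\int_0^t\Real\int z^2\dd x\dd s\Bigr|\le C_K\eta m^2.
\end{equation}

\emph{Step 4: decay of the mass.}
Insert $u^2=z^2+2u(y+\zeta)-(y+\zeta)^2$ into \eqref{eq:mass}. This yields
\[
 \frac{\mathrm d}{\mathrm dt}\|u\|_2^2\le-\gamma\|u\|_2^2+C\|y+\zeta\|_2^2+2\mu\Real\int z^2\dd x.
\]
We multiply by $e^{\gamma t}$ and integrate, treating the last term by parts. By \eqref{eq:extgood}, \eqref{eq:ydecay} and \eqref{eq:nogain},
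\[
 \|u(T_0)\|_2^2\le\Bigl(e^{-\gamma T_0}+C\int_0^{T_0}e^{-\gamma(T_0-s)-\alpha s}\dd s+C_K\eta\Bigr)m^2.
\]
Choose $T_0$ so that the first two terms sum to at most $\frac1{32}$. Then choose $K$ as in Step 2, and finally $\eta$ so that $C_K\eta\le\frac1{32}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Call $j\in\N_0$ \emph{bad} if $\|u(jT_0)\|_2\le R$ and $\|u((j+1)T_0)\|_2>\frac14\|u(jT_0)\|_2$. If $u(jT_0)=0$, then $j$ is not bad. Apply Proposition~\ref{prop:drop} from time $jT_0$, under $\PP$ conditioned on an arbitrary $\cF_{jT_0}$-measurable subset of $\{0<\|u(jT_0)\|_2\le R\}$. This gives
\[
 \PP[j\text{ is bad}\mid\cF_{jT_0}]\le p\coloneqq Ce^{-c/\rho^2}.
\]
Define $\vartheta\in(0,1)$ by $(4e^{\mu T_0})^\vartheta=2$. We may assume $p^\vartheta\le\frac14$. The probability that, for some $n\ge1$, more than $\vartheta n$ of the first $n$ indices are bad is at most $\sum_{n\ge1}2^np^{\vartheta n}\le4p^\vartheta$.

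Outside this event, \eqref{eq:mass} and induction on $n$ give
\[
 \|u(nT_0)\|_2\le4^{-n}(4e^{\mu T_0})^{\vartheta n}\|u_0\|_2=2^{-n}\|u_0\|_2.
\]
Here the induction hypothesis ensures that the norm is at most $R$ at all earlier times $jT_0$. Intermediate times are covered by \eqref{eq:mass}.
\end{proof}

\appendix

\section{Stochastic Strichartz estimates}\label{app:conv}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Let $I=[n,n+1]$ and $Z=\cZ[h]$. It suffices to show that for $q\ge8$,
\begin{equation}\label{eq:moments}
 \bigl\|\|Z\|_{Y(I)}\bigr\|_{L^q(\Omega)}\le C\sqrt q\,\rho,\qquad\bigl\|\|Z\|_{S(I)}\bigr\|_{L^q(\Omega)}\le C(\sqrt\rho+\sqrt q\,\rho).
\end{equation}
Indeed, a random variable exceeds $e$ times its $L^q(\Omega)$-norm with probability at most $e^{-q}$, and we can take $q=c\eta^2/\rho^2$. If this number is less than $8$, the claim is trivial.

\emph{Step 1: the $H^{-1}$-norm.}
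By \eqref{eq:hs} and \eqref{eq:bdg}, the supremum of $\|\cZ[\ind_{[k,k+1)}h]\|_{H^{-1}}$ over $[k,k+1]$ has $L^q(\Omega)$-norm at most $C\sqrt q\,\rho$. After time $k+1$, this convolution decays at least at rate $\gamma$. Summing over $k\le n$ gives the required bound for $\sup_I\|Z\|_{H^{-1}}$.

For the remaining norms, write $\Phi=\Phi_1+\Phi_2$ and $Z=Z_1+Z_2$ according to Lemma~\ref{lem:noise}.

\emph{Step 2: the part $Z_1$.}
We argue as in \cite{BM} and \cite[Appendix B]{GWW}. For $s\le n+1$, the map $g\mapsto\ind_{[s,\infty)}(\cdot)U(\cdot-s)g$ from $L^2$ to $S(I)$ has norm at most $Ce^{-\gamma(n-s)}$, by \eqref{eq:strich}. Also $\|h\Phi_1\|_{\cR(L^2)}\le\rho$. The ideal property of radonifying operators and \eqref{eq:bdg} with $E=S(I)$ give
\[
 \bigl\|\|Z_1\|_{S(I)}\bigr\|_{L^q(\Omega)}\le C\sqrt q\,\rho.
\]
The $S(I)$-norm also controls the sum over $N$ in the $Y(I)$-norm.

\emph{Step 3: the part $Z_2$ in $S(I)$.}
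Fix $t\in I$. For $s\in(0,t)$ let
\[
 \Psi_s=U(s)h(t-s)\Phi_2,\qquad\Sigma_s=\Bigl(\sum_j|\Psi_se_j|^2\Bigr)^{1/2}.
\]
Let $k_s$ be the kernel of $U(s)$. Parseval's identity gives $\Sigma_s(x)=\|\Phi_2^*(k_s(x-\cdot)h(t-s))\|_2$. Together with \eqref{eq:hs}, this shows that
\begin{equation}\label{eq:Sigma}
 \|\Sigma_s\|_\infty\le C\rho s^{-1/2}e^{-\Gamma s},\qquad\|\Sigma_s\|_2\le\beta e^{-\Gamma s}.
\end{equation}
Since $\|\Sigma_s\|_4^2\le\|\Sigma_s\|_2\|\Sigma_s\|_\infty$ and $\beta^2\le2\Gamma$, we obtain
\[
 \int_0^t\|\Psi_s\|_{\cR(L^4)}^2\dd s\le C\beta\rho\int_0^\infty s^{-1/2}e^{-2\Gamma s}\dd s\le C\beta\rho\,\Gamma^{-1/2}\le C\rho.
\]
The operator norm is smaller. By \eqref{eq:disp} and H\"older's inequality,
\[
 \|\Psi_sf\|_4\le Cs^{-1/4}e^{-\gamma s}\rho\,\|h(t-s)\|_4\|f\|_2.
\]
Applying H\"older's inequality in time on each unit interval, we get
\[
 \int_0^t\|\Psi_s\|_{L^2\to L^4}^2\dd s\le C\rho^2\sum_{k\ge0}e^{-2\gamma k}\|s^{-1/2}\|_{L^{4/3}(k,k+1)}\le C\rho^2.
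\]
Lemma~\ref{lem:twovar} now gives $\|Z_2(t)\|_{L^q(\Omega;L^4)}\le C(\sqrt\rho+\sqrt q\,\rho)$. As $q\ge8$, Minkowski's inequality and Step 2 yield the second estimate in \eqref{eq:moments}.

\emph{Step 4: the part $Z_2$ in $Y(I)$.}
Let $\Sigma_{s,N}$ be the square function of $D_N\Psi_s$. The kernels of the $D_N$ are bounded in $L^1$, so $\Sigma_{s,N}$ satisfies the first bound in \eqref{eq:Sigma}. By \eqref{eq:spec} for $\phi_2$, we have $\|\Sigma_{s,N}\|_2\le CN^{1/2}\rho e^{-\gamma s}$. Consequently,
\[
 \int_0^t\|D_N\Psi_s\|_{\cR(L^4)}^2\dd s\le CN^{1/2}\rho^2,
\]
and \eqref{eq:bdg} gives $\|D_NZ_2(t)\|_{L^q(\Omega;L^4)}\le C\sqrt q\,N^{1/4}\rho$. Apply Minkowski's inequality in $t$, multiply by $N^{-1/2}$ and sum over $N$. With Steps 1 and 2, this proves the first estimate in \eqref{eq:moments}.
\end{proof}

\section{A criterion for linear stability}\label{app:lin}
The reduction of the eigenvalue problem to a pencil with one parameter, used below, is due to \cite{BBK}.

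\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
\emph{Step 1: reduction to eigenvalues.}
Let $P_0(t)$ be the group generated by $\cL-\cB$. The operator $\mathcal Af=-iAf+\mu\bar f$ satisfies $\mathcal A^2=\mu^2-A^2$. Hence
\[
 P_0(t)=e^{-\Gamma t}\Bigl(\cos(t\Theta)+\mathcal A\,\frac{\sin(t\Theta)}{\Theta}\Bigr),\qquad\Theta^2=A^2-\mu^2.
\]
Since $\Theta^2\ge\nu^2-\mu^2>-\Gamma^2$, the norm of $P_0(t)$ decays exponentially. The formula also shows that $P_0(t)-U(t)=O(N^{-2})$ on frequencies $|\xi|\ge N$, locally uniformly in $t$.

Now consider $P(t)-P_0(t)=\int_0^tP(t-s)\cB P_0(s)\dd s$. Its restriction to frequencies $|\xi|<N$ is Hilbert--Schmidt. By \eqref{eq:kato}, its restriction to frequencies $|\xi|\ge N$ has norm $O(N^{-1/2})$. So this operator is compact, and $P$ is a quasi-compact semigroup.

By \cite[Theorem V.3.7]{EN}, the spectrum of the complexification of $\cL$ in $\{\Real\lambda\ge0\}$ consists of finitely many eigenvalues of finite multiplicity, and $P(t)$ decays exponentially on the complementary spectral subspace. It remains to show that $0$ is the only such eigenvalue and that it is algebraically simple.

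Write $w=e^{i\theta}(p+iq)$ and rescale space and time so that $\omega=1$. We keep the letter $\Gamma$ for the rescaled loss. With $Q=\sech$, the eigenvalue problem becomes
\begin{gather}
 L_-q=\lambda p,\qquad L_+p=-(\lambda+2\Gamma)q,\label{eq:ev}\\
 L_-=-\partial_x^2+1-2Q^2-\delta,\qquad L_+=-\partial_x^2+1-6Q^2.\notag
\end{gather}
In terms of the original parameters $\delta=2(\omega-\nu)/\omega$, so the hypothesis says that $0<\delta\le\frac1{14}$.

These are P\"oschl--Teller operators. The spectrum of $L_-$ is $\{-\delta\}\cup[1-\delta,\infty)$, with eigenfunction $Q$. The spectrum of $L_+$ is $\{-3,0\}\cup[1,\infty)$, with eigenfunctions $Q^2$ and $Q'$. We allow complex $p,q$ and write $(\cdot,\cdot)$ for the Hermitian inner product. Let $(p,q)$ be a nonzero solution of \eqref{eq:ev} with $\Real\lambda\ge0$. We may assume that it is odd or even.

\emph{Step 2: odd functions.}
Here $L_+\ge0$ and $L_-\ge1-\delta$. From \eqref{eq:ev},
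\[
 \Real\lambda\,(L_+p,p)+(\Real\lambda+2\Gamma)(L_-q,q)=0.
\]
Thus $q=0$, $\lambda=0$, and $p$ is a multiple of $Q'$. A generalized eigenvector would satisfy $L_-q=Q'$ and $L_+p=-2\Gamma q$. Then $q$ is odd and nonzero, and the second equation gives $0=(Q',q)=(L_-q,q)$. This is impossible.

\emph{Step 3: even functions.}
Here $L_+$ is invertible and $L_+^{-1}\le1$. So $q\ne0$, and $T_Eq=0$, where
\[
 T_E\coloneqq L_--EL_+^{-1},\qquad E=-\lambda(\lambda+2\Gamma).
\]
We claim that $T_{1/2}$ is positive definite. Since $L_+(Q+xQ')=-2Q$,
\[
 L_+^{-1}Q=-\tfrac14Q-\psi,\qquad\psi\coloneqq\tfrac12\bigl(xQ'+\tfrac12Q\bigr)\perp Q.
\]
From $\|Q\|_2^2=2$ and $\|xQ'\|_2^2=\frac{\pi^2}{18}+\frac23$, we get $\|\psi\|_2^2/\|Q\|_2^2=\frac{\pi^2+3}{144}<\frac9{100}$. For even $f=kQ/\|Q\|_2+f_\perp$ with $f_\perp\perp Q$, it follows that
\[
 (T_{1/2}f,f)\ge\bigl(\tfrac18-\delta\bigr)|k|^2-\tfrac3{10}|k|\,\|f_\perp\|_2+\bigl(\tfrac12-\delta\bigr)\|f_\perp\|_2^2.
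\]
This form is positive definite, because $4(\frac18-\delta)(\frac12-\delta)\ge\frac9{98}>\frac9{100}$.

In particular $0<(T_{1/2}q,q)=(E-\frac12)(L_+^{-1}q,q)$, so $E$ is real. Then $(\lambda+\Gamma)^2=\Gamma^2-E$ is real, and $\Real\lambda\ge0$ forces $\lambda\ge0$ and $E\le0$. Therefore
\[
 (T_EQ,Q)=\bigl(-\delta+\tfrac14E\bigr)\|Q\|_2^2<0.
\]
Since $T_Eq=0$, the functions $Q$ and $q$ span a two-dimensional space on which the form of $T_E$ is nonpositive. But $T_E=T_{1/2}+(\frac12-E)L_+^{-1}$ is positive definite on the even functions orthogonal to $Q^2$, and these have codimension one. This contradiction excludes even eigenfunctions.
\end{proof}

\end{document}
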